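# A characterisation of asymptotic normality in cross-validation, with exact confidence intervals for unstable learning algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract:** In cross-validation every observation is used both for training and for testing, so the fold errors are dependent. The standard limit theorems control this dependence by requiring the learning algorithm to be stable. We show that stability can be dropped. Under a uniform integrability condition, the errors of all cross-validation designs with finitely many proportional splits are jointly asymptotically normal if and only if the covariance between two fitted loss functions is asymptotically deterministic. Under the same conditions we estimate the covariance between folds consistently, by letting two blocks of data exchange their roles. This gives asymptotically exact confidence intervals for the $K$-fold test error. We verify the conditions for the misclassification error of high-dimensional classifiers and for nearest neighbour rules on functional data.

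## 1. Introduction

Cross-validation estimates the prediction error of a learning algorithm by dividing a sample of size $n$ into $K$ folds and evaluating each fold with a model trained on the others. A single fold error is easy to analyse, because it is an average of conditionally independent terms. A confidence interval, however, depends on the joint distribution of the fold errors. Two basic questions are therefore for which algorithms this distribution is asymptotically normal, and how its covariance can be estimated from one dataset. Bengio and Grandvalet [6] showed that the variance of the $K$-fold estimate has no universally unbiased estimator.

Most answers concern algorithms for which the dependence disappears. Dudoit and van der Laan [10] and Fava [11] assume that the fitted model converges. Austern and Zhou [1] and Bayle et al. [5] assume that replacing one training point changes the standardised loss by $\gamma_n=o(1/n)$ in mean square, or that the fitted loss is close to a deterministic function. Outside this regime the usual intervals undercover, as observed by Bates, Hastie and Tibshirani [3] for high-dimensional classification and by Bayle, Janson and Mackey [4] for model comparisons. A non-vanishing covariance between folds was derived for a particular high-dimensional estimator in [19], and non-normal limits appear in [18, 20]. O'Connell and Speiser [22] give an exact variance expansion and sufficient conditions for normality around the expected error.

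The closest result to ours is due to Fava [12], whose central limit theorem allows correlated folds. It requires a locality condition and still requires stability, at least $\gamma_n=o(n^{-1/2})$. The accompanying two-fold estimator of the correlation is proved consistent under the further hypotheses that the correlation converges and that the conditional mean of the estimator given the data concentrates. These works leave open what property of an algorithm is responsible for normality, and whether that property suffices for exact inference.

Our starting point comes from two-sample testing. Gnettner, Kirch and Nieto-Reyes [14] let two samples exchange the roles of building a depth function and being ranked by it, and study the two resulting statistics as a tuple. To treat a mixed moment, they remove the two observations involved from the fit. Conditional centring then eliminates everything except the term in which each observation acts on the other ([14], proof of Lemma A.3; an earlier computation of this type is in [23]). In their setting stability makes this mutual term negligible. In cross-validation it survives, and it is exactly the covariance between folds. We estimate it by an exchange of roles. To dispense with stability, we apply the removal and centring step to whole blocks of observations and combine it with an inequality from the theory of quasirandom hypergraphs [2, 16].

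### 1.1. Main contributions

**Characterisation of asymptotic normality** Theorem 2.2 gives a necessary and sufficient condition for joint asymptotic normality over all regular designs.

- The condition involves no stability, smoothness, consistency or rate of convergence. It holds for some algorithms that are as sensitive to one training point as to the whole sample.
- Randomised algorithms and repeated cross-validation are included.

**Exact confidence intervals** Theorem 2.6 gives a consistent estimator of the covariance between folds for every fixed $K$, with no additional assumption. The resulting interval is asymptotically exact whenever the limiting variance is positive. For bounded standardised losses we prove that this is always the case.

**High-dimensional and functional data** We verify the condition for penalised convex estimators and for gradient descent on non-convex losses when the dimension is proportional to $n$, including the discontinuous misclassification loss. We also verify it for nearest neighbour rules in every Polish space.

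### 1.2. Organisation of the material

Section 2 introduces the tuple of cross-validation errors, discusses an example, and states the limit theorem and the confidence interval. Section 3 treats specific algorithms. Limitations are discussed in Section 4. All proofs are in the appendices.

## 2. The cross-validation tuple

### 2.1. Fitted losses and designs

Let $Z,Z_1,Z_2,\dots$ be iid with distribution $P$ on a standard Borel space. The sample is indexed by $[n]=\{1,\dots,n\}$. All training sets have size $m$, where $m/n\to\kappa\in(0,1)$. The space, the distribution, the algorithm and the loss may depend on $n$.

For $|T|=m$, let $\ell_T(z)$ be the loss at $z$ of the model fitted to $(Z_i)_{i\in T}$. Any jointly measurable, square integrable score is allowed, for example the difference of two losses. Each fit uses its own independent random seed, which we suppress in the notation. The training points are passed to the algorithm in uniformly random order, and this order is part of the seed. We call an algorithm *deterministic* if $\ell_T$ does not depend on the seed. Set

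$$R(T)=\int\ell_T\,\mathrm dP,\qquad \sigma_n^2=\mathbb E\big(\ell_T(Z)-R(T)\big)^2,\qquad g_T=\frac{\ell_T-R(T)}{\sigma_n},$$

where $\sigma_n>0$ is assumed. We regard $g_T$ as a random element of $L^2(P)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The stability coefficient of a deterministic algorithm is $\gamma_n=\mathbb E\|g_T-g_{T'}\|^2$ for $|T\cap T'|=m-1$.

A *design* consists of a fixed number $d$ of training sets $T_1,\dots,T_d\subset[n]$ and of uniformly bounded weights $w_{r,i}$ with $w_{r,i}=0$ for $i\in T_r$. Sets and weights are non-random and depend on $n$. The design is *regular* if, for some $\delta>0$ and all large $n$, every non-empty atom of the partition of $[n]$ generated by $T_1,\dots,T_d$ has at least $\delta n$ elements. Its *CV-tuple* is $S=(S_1,\dots,S_d)$, where

$$S_r=\frac1{\sqrt n}\sum_{i=1}^n w_{r,i}\,g_{T_r}(Z_i).$$

We call a centred vector $S$ *asymptotically normal* if, for every $\theta$,

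$$\mathbb E\,e^{\mathrm i\theta^\top S}-e^{-\theta^\top\mathrm{Cov}(S)\theta/2}\to0 .$$

For $K$-fold cross-validation, $K\geqslant2$ is fixed, $n=Kv$ and $m=n-v$. The folds $V_1,\dots,V_K$ have size $v$, and $T_r=[n]\setminus V_r$. The estimate and its target, the $K$-fold test error of [5, 10, 12], are

$$\widehat R_n=\frac1n\sum_{r=1}^K\sum_{i\in V_r}\ell_{T_r}(Z_i),\qquad R_n=\frac1K\sum_{r=1}^KR(T_r).$$

With $w_{r,i}=\mathbb 1_{\{i\in V_r\}}$ the design is regular and $\sqrt n(\widehat R_n-R_n)/\sigma_n=S_1+\dots+S_K$. A fixed number of independent random repetitions also gives a regular design, with probability tending to one.

### 2.2. Beyond stability: an illustrative example

Let $X\sim N(0,I_p)$ and let $Y$ be an independent fair sign. Classify $x$ by the sign of $x^\top\sum_{i\in T}Y_iX_i$, and use the misclassification loss. This is the null hypothesis of a two-sample test based on classification accuracy. Here $R_n=1/2$ and $\sigma_n=1/2$.

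**Theorem 2.1.** *In this model, let $p=p_n\to\infty$ at any rate. Then*

$$\text{(a)}\quad\gamma_n=\frac4\pi\arccos\Big(1-\frac1m\Big)\sim\frac{4\sqrt2}{\pi\sqrt m},\qquad\qquad\text{(b)}\quad\frac{\sqrt n(\widehat R_n-R_n)}{\sigma_n}\xrightarrow{\mathcal D}N\Big(0,1+\frac2\pi\Big).$$

By (a), even this simple classifier violates the stability conditions of [1, 5, 12]. By (b), the limit is nevertheless normal, and the usual 95% interval has limiting coverage of about 87%. He and Yan [18] found the same constant for least squares rankings by letting first $n$ and then $p$ tend to infinity. They also showed that their limit is not normal for fixed $p$.

The formula in (a) does not involve $p$, so stability cannot distinguish fixed from growing dimension. What changes with $p$ is the angle between two fitted directions. It is random for fixed $p$ and becomes deterministic as $p\to\infty$. We now show that this is the general mechanism.

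### 2.3. Joint asymptotic behaviour of the CV-tuple

#### 2.3.1. Assumptions on the algorithm

The first assumption is a moment condition. It holds if $\mathbb E|g_T(Z)|^{2+\epsilon}$ is bounded for some $\epsilon>0$.

**Assumption $\mathrm{Asm}_1$.** *The sequence $g_T(Z)^2$ is uniformly integrable.*

For two fits with $|T\cap T'|=s$ and independent seeds, define the *overlap*

$$C_n(s)=\langle g_T,g_{T'}\rangle .$$

This is the standardised covariance of the two losses at a new observation, with both fitted models held fixed. Its distribution depends on $T$ and $T'$ only through $s$.

**Assumption $\mathrm{Asm}_2$.** *It holds $\|g_T\|^2\xrightarrow{P}1$. Moreover,*

$$C_n(s_n)-\mathbb E\,C_n(s_n)\xrightarrow{P}0$$

*for $s_n=m$ and for every sequence with $\limsup s_n/m<1$.*

In the language of spin glasses [24], the overlap is self-averaging. Its mean is unrestricted, so the two models may be far apart.

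#### 2.3.2. The characterisation and the covariance between folds

**Theorem 2.2.** *Under $\mathrm{Asm}_1$, the following are equivalent.*

*(a) $\mathrm{Asm}_2$ holds.*

*(b) The CV-tuple of every regular design is asymptotically normal.*

*(c) The CV-tuple of every regular design with $d=2$ is asymptotically normal.*

The variance of the tuple may be carried by Hoeffding components whose order grows with $n$. Limit theorems for degenerate $U$-statistics of fixed order [9] therefore do not suffice here.

**Remark 2.3.** *(a) $\mathrm{Asm}_2$ implies no stability. Let $X$ be uniform on $\{1,\dots,\lfloor\sqrt n\rfloor\}$ and $Y$ an independent fair sign. Predict the label at $x$ by $\prod_{i\in T:X_i\ne x}Y_i$. For the misclassification loss both assumptions hold, while $\gamma_n\to2$, the value for two independent training samples.*

*(b) $\mathrm{Asm}_2$ is necessary for the normality of all designs, not of one particular design. Let $Z$ consist of three independent fair signs. Put $g_T(z)=z^{(1)}\cos G_T+z^{(2)}\sin G_T$ with $G_T=m^{-1/2}\sum_{i\in T}Z_i^{(3)}$. The $K$-fold tuple is asymptotically normal, but $\mathrm{Asm}_2$ fails.*

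For $|T\cap T'|=s<m$, $i\in T'\setminus T$ and $j\in T\setminus T'$, define the *mutual term*

$$\beta_n(s)=m\,\mathbb E\big[g_T(Z_i)\,g_{T'}(Z_j)\big].$$

Each of $Z_i$ and $Z_j$ helps to train the model that evaluates the other. The next result needs neither assumption.

**Proposition 2.4.** *If $|T_r\cap T_{r'}|=s<m$, then*

$$\mathrm{Cov}(S_r,S_{r'})=\frac{\mathbb E\,C_n(s)}{n}\sum_{i=1}^nw_{r,i}w_{r',i}+\frac{\beta_n(s)}{nm}\sum_{i\in T_{r'}}w_{r,i}\sum_{j\in T_r}w_{r',j}.\tag{1}$$

*For $0\leqslant s\leqslant s'<m$,*

$$|\beta_n(s)|\leqslant\frac m{m-s},\qquad|\beta_n(s')-\beta_n(s)|\leqslant2\Big(\frac m{m-s'}-\frac m{m-s}\Big).\tag{2}$$

Two training sets of $K$-fold cross-validation share $s_0=n-2v$ points. By (1), the variance of $\sqrt n(\widehat R_n-R_n)/\sigma_n$ is

$$\tau_n^2=1+\beta_n(s_0).$$

This variance can tend to zero, as happens for the sum of the two depth rank statistics in [14]. For bounded standardised losses it cannot.

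**Corollary 2.5.** *(a) If $\mathrm{Asm}_1$ and $\mathrm{Asm}_2$ hold and $\liminf\tau_n>0$, then*

$$\frac{\sqrt n(\widehat R_n-R_n)}{\sigma_n\tau_n}\xrightarrow{\mathcal D}N(0,1).$$

*(b) If $|g_T|\leqslant M$ for a constant $M$, then $\liminf\tau_n>0$.*

### 2.4. Confidence intervals based on an exchange of roles

We estimate $\sigma_n^2$ by the average $\widehat\sigma_n^2$ of the $K$ within-fold empirical variances of the losses. The difficulty with $\beta_n(s_0)$ is that $g_T$ contains the unknown random centring $R(T)$. Like Fava [12], we remove it by a contrast between two evaluation sets. Unlike there, we keep the training size equal to $m$ and vary the number of shared training points. The bound (2) then controls the bias for every algorithm.

For an integer $1\leqslant q<v/2$, draw a uniformly random partition of $[n]$ into five sets $A,A',I,I',O$ with $|A|=|A'|=v-2q$ and $|I|=|I'|=q$. Fit the algorithm to $T=O\cup A'$ and to $T'=O\cup A$. Both sets have size $m$. Writing $\bar\ell_T(A)$ for the mean of $\ell_T(Z_i)$ over $i\in A$, set

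$$U=\bar\ell_T(A)-\bar\ell_T(I),\qquad U'=\bar\ell_{T'}(A')-\bar\ell_{T'}(I'),\qquad W=m\,UU'.$$

The blocks $A$ and $A'$ exchange their roles between $U$ and $U'$, whereas $I$ and $I'$ train neither model. Proposition 2.4 gives

$$\frac{\mathbb E\,W}{\sigma_n^2}=\beta_n(s_0+2q),\qquad|\beta_n(s_0+2q)-\beta_n(s_0)|\leqslant\frac{4(K-1)q}{v-2q}.\tag{3}$$

Since $\mathrm{Asm}_2$ contains no rate, we choose $q$ from the data by intersecting intervals, a device from adaptive estimation [15]. Take any integer sequences $B_n\to\infty$ and $j_n\to\infty$ with $2^{j_n+1}\leqslant v$, and proceed as follows.

1. For each $j\leqslant j_n$, compute $W$ for $B_n$ independent partitions with $q_j=\lfloor2^{-j-1}v\rfloor$. Let $\widehat\beta_j$ be their average divided by $\widehat\sigma_n^2$ (zero if $\widehat\sigma_n=0$).
2. Let $\mathcal I_j$ be the closed interval with centre $\widehat\beta_j$ and half-length $4K2^{-j}$.
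3. Let $\widehat\beta$ be the midpoint of the last non-empty set among $\mathcal I_1\cap\dots\cap\mathcal I_j$, $j\leqslant j_n$. Put $\widehat\tau_n^2=\max(0,1+\widehat\beta)$.

**Theorem 2.6.** *Under $\mathrm{Asm}_1$ and $\mathrm{Asm}_2$, it holds $\widehat\sigma_n/\sigma_n\xrightarrow{P}1$ and $\widehat\tau_n^2-\tau_n^2\xrightarrow{P}0$. If $\liminf\tau_n>0$, in particular if $g_T$ is uniformly bounded, then for every $\alpha\in(0,1)$*

$$\mathbb P\Big(|\widehat R_n-R_n|\leqslant z_{1-\alpha/2}\frac{\widehat\sigma_n\widehat\tau_n}{\sqrt n}\Big)\to1-\alpha,$$

*where $z_{1-\alpha/2}$ is the standard normal quantile.*

The procedure uses the algorithm as a black box. The number $2j_nB_n$ of additional fits may diverge arbitrarily slowly.

## 3. Validation of the assumptions for selected algorithms

### 3.1. General criteria

For a deterministic algorithm, write $g_D$ for the function fitted to a given $m$-tuple $D$ of data points.

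**Proposition 3.1.** *Under $\mathrm{Asm}_1$, each of the following implies $\mathrm{Asm}_2$.*

*(a) There are non-random functions $f_n$ with $\|g_T-f_n\|\xrightarrow{P}0$.*

*(b) The algorithm is deterministic, and there are sets $\mathcal E_n$ with $P^m(\mathcal E_n)\to1$ such that, for every $C>0$,*

$$\sup\big\{\|g_D-g_{D'}\|:\ D,D'\in\mathcal E_n\text{ differ in at most }C\sqrt m\text{ entries}\big\}\to0 .$$

*(c) The algorithm is deterministic, $g_T$ is uniformly bounded, and $m\,\mathbb E\|g_T-g_{T'}\|_{L^1(P)}^2\to0$ for $|T\cap T'|=m-1$.*

Criterion (a) is the classical regime. By the Efron–Stein inequality, it contains the case $\gamma_n=o(1/n)$. The other two criteria allow the fitted loss to remain random in the limit.

### 3.2. High-dimensional models

Let $Z=(X,Y)$ with $X\in\mathbb R^p$, and let $\mathbf X$ be the $m\times p$ matrix of training covariates. Assume

$$\|\mathbb E\,XX^\top\|_{\mathrm{op}}=O(1),\qquad\|\mathbf X\|_{\mathrm{op}}=O_P(\sqrt m).\tag{4}$$

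This holds for uniformly sub-Gaussian covariate vectors with $p=O(n)$. No model for $Y$ is assumed. For $\Theta\in\mathbb R^{p\times h}$, let

$$\mathcal L(\Theta)=\frac1m\sum_{i\in T}\rho(Y_i,\Theta^\top X_i),$$

where $\rho(y,\cdot)$ is $\Lambda$-Lipschitz for a constant $\Lambda$. We consider two estimators.

(i) The loss $\rho(y,\cdot)$ is convex, and $\widehat\Theta$ minimises $\mathcal L(\Theta)+\frac\lambda2\|\Theta\|_F^2+\mathrm{pen}_n(\Theta)$. Here $\lambda>0$ is fixed and $\mathrm{pen}_n$ is any real convex function.

(ii) The loss $\rho(y,\cdot)$ has a $\Lambda$-Lipschitz gradient and may be non-convex. The estimator $\widehat\Theta$ results from gradient descent on $\mathcal L$, with a non-random starting point and non-random positive step sizes whose sum is $o(\log n)$.

Case (i) includes logistic regression, support vector machines and quantile regression with ridge or elastic net penalties.

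**Theorem 3.2.** *Assume (4) and $\liminf\sigma_n>0$, and let $\widehat\Theta$ be as in (i) or (ii). Then $\mathrm{Asm}_1$ and $\mathrm{Asm}_2$ hold in each of the following cases.*

*(a) $\ell_T(x,y)=\varphi(y,\widehat\Theta^\top x)$, where $\varphi(y,\cdot)$ is $\Lambda$-Lipschitz and $\ell_T(Z)^2$ is uniformly integrable.*

*(b) $\ell_T(x,y)=\mathbb 1_{\{y\ne\operatorname{sign}f(\widehat\Theta^\top x)\}}$ with $\operatorname{sign}0=1$, where $f$ is $\Lambda$-Lipschitz and $\mathbb P(|f(\widehat\Theta^\top X)|\leqslant n^{-1/5})\to0$.*

In the following case all conditions can be read off from the model.

**Corollary 3.3.** *Let $X\sim N(0,\Sigma_n)$, where $p/n$ and the eigenvalues of $\Sigma_n$ are bounded away from zero and infinity. Let $Y\in\{-1,1\}$ have any conditional distribution with Bayes error bounded away from zero. For the misclassification error of ridge logistic regression with fixed $\lambda>0$, the interval of Theorem 2.6 has limiting coverage $1-\alpha$.*

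### 3.3. Nearest neighbour rules on functional spaces

Let $X$ take values in a Polish metric space. Ties in distance are broken by independent uniform marks, which we include in $Z$.

**Theorem 3.4.** *Suppose that the distribution of $X$ has no atoms and does not depend on $n$. Fix $k$, and let the prediction at $x$ be a function of $x$ and its $k$ nearest training observations. If the loss is uniformly bounded and $\liminf\sigma_n>0$, then $\mathrm{Asm}_1$ and $\mathrm{Asm}_2$ hold, and the interval of Theorem 2.6 has limiting coverage $1-\alpha$.*

## 4. Discussion and outlook

For a fixed number of folds, the classical stability condition does two things: it makes the limit normal and it makes the folds uncorrelated. The results above separate these effects. Normality over all regular designs is equivalent to concentration of the overlap. The correlation is described by the mutual term, which can be estimated whenever the overlap concentrates.

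Our results do not cover a growing number of folds, for which [1, 5, 12] give theorems under stability. The target is the $K$-fold test error, not the error of the model refitted to all the data. Theorem 2.6 is asymptotic: the constants in its construction are worst-case bounds, and we have not studied its finite-sample performance. Finally, it remains to decide when $\mathrm{Asm}_2$ holds for greedy trees and for the lasso without a ridge term.

## Appendix A: Proofs of Section 2

Theorem 2.1 is proved last, since it uses Corollary 2.5.

We call a sequence $X_n$ *concentrated* if $\mathbb E|X_n-\mathbb EX_n|\to0$. This property is preserved by conditional expectations and by finite linear combinations with bounded non-random coefficients. Under $\mathrm{Asm}_1$, the variables $\|g_T\|^2$ and $C_n(s)$ are uniformly integrable. Hence $\mathrm{Asm}_2$ says precisely that they are concentrated, for the stated values of $s$.

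Let $\bar g_T$ be the average of $g_T$ over the seed. It is symmetric in the training points and has a Hoeffding decomposition

$$\bar g_T=\sum_{A\subset T}h_A,\qquad\mathbb E\|h_A\|^2=\pi_k\Big/\binom mk\ \text{ for }|A|=k,\qquad\sum_{k=0}^m\pi_k\leqslant1.\tag{5}$$

Here $h_A$ is a symmetric function of $(Z_i)_{i\in A}$ whose form depends only on $|A|$. The variable $h_A(Z)$ has mean zero in each single argument, including $Z$.

### A.1. Proof of Theorem 2.2

**Lemma A.1.** *Let $f_1,\dots,f_a$, with $a$ fixed, be random functions that are measurable with respect to a $\sigma$-field $\mathcal G$ and satisfy $\int f_j\,\mathrm dP=0$. Let $Z$ and $O(n)$ further variables $Z_i$ be iid with law $P$ and independent of $\mathcal G$. Assume that the $f_j(Z)^2$ are uniformly integrable. For bounded non-random weights put*

$$Y=n^{-1/2}\sum_{i,j}w_{j,i}f_j(Z_i),\qquad V=\mathrm{Var}(Y\mid\mathcal G).$$

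*Then $Y^2$ is uniformly integrable, and $Y$ is asymptotically normal if and only if $V$ is concentrated.*

*Proof.* Define $Y_M$ by replacing $f_j$ with the $P$-centred version of $f_j\mathbb 1_{\{|f_j|\leqslant M\}}$. Conditional independence gives $\sup_n\mathbb E(Y-Y_M)^2\to0$ as $M\to\infty$. Given $\mathcal G$, the variable $Y_M$ is a sum of $O(n)$ independent centred terms of size $O(Mn^{-1/2})$. Its fourth moment is therefore bounded in $n$, which proves the first claim.

By Taylor expansion, the conditional characteristic function of $Y_M$ at $\theta$ differs from that of the normal law with the same variance by $O(n^{-1/2})$, for fixed $M$ and $\theta$. Letting $n\to\infty$ and then $M\to\infty$ gives

$$\mathbb E\,e^{\mathrm i\theta Y}-\mathbb E\,e^{-\theta^2V/2}\to0 .$$

Thus concentration of $V$ implies normality. Conversely, $V$ is uniformly integrable. Under normality, every subsequential weak limit $V_\infty$ therefore satisfies $\mathbb E\,e^{-V_\infty/2}=e^{-\mathbb EV_\infty/2}$. By strict convexity $V_\infty$ is constant, so $V$ is concentrated. □

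The next lemma is the standard box norm inequality [2, 16]. Let $(\zeta_c)_{c\in\mathcal C}$ be finitely many independent random elements, and let $\emptyset\ne J\subset\mathcal C$. Call $\Phi$ a *$J$-product* if $\Phi=\prod_{c\in J}\Phi_c$, where $\Phi_c$ is a complex function of $(\zeta_{c'})_{c'\ne c}$ with $|\Phi_c|\leqslant1$. Take two independent copies $\zeta^0,\zeta^1$ of the family. For a function $f$ of $(\zeta_c)_{c\in J}$ and $\omega\in\{0,1\}^J$, write $f^\omega=f((\zeta_c^{\omega_c})_{c\in J})$.

**Lemma A.2.** *For bounded real $f$ and every $J$-product $\Phi$,*

$$|\mathbb E[f\Phi]|^{2^{|J|}}\leqslant\mathbb E\prod_{\omega\in\{0,1\}^J}f^\omega .$$

*Proof.* By conditioning we may assume $\mathcal C=J$. Fix $c\in J$ and let $\mathbb E_c$ integrate over $\zeta_c$. Since $\Phi_c$ does not depend on $\zeta_c$, the Cauchy–Schwarz inequality gives

$$|\mathbb E[f\Phi]|^2\leqslant\mathbb E\Big|\mathbb E_c\Big[f\prod_{c'\ne c}\Phi_{c'}\Big]\Big|^2=\mathbb E\Big[f^0f^1\prod_{c'\ne c}\Phi^0_{c'}\overline{\Phi^1_{c'}}\Big],$$

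where the superscripts refer to the two copies of $\zeta_c$. This proves the case $|J|=1$. Otherwise, for fixed values of these two copies, the last product is a $(J\setminus\{c\})$-product. Induction and Jensen's inequality complete the proof. □

*Proof of (a) ⇒ (b).* Absorbing $\theta$ into the weights, we must show that $F=\sum_rS_r$ satisfies

$$\mathbb E\,e^{\mathrm iF}-e^{-\mathrm{Var}(F)/2}\to0.\tag{6}$$

We may pass to a subsequence along which the modulus of the left-hand side converges and the pattern of non-empty atoms is fixed. Constants $C$ depend only on $d$, $\delta$, $\kappa$ and the bound on the weights.

*Step 1: removing the seeds.* Write $S_r=\bar S_r+S_r^\circ$, according to $g_{T_r}=\bar g_{T_r}+g^\circ_{T_r}$. Let $\tilde g^\circ_{T_r}$ and $\tilde S_r^\circ$ use the same data and a new seed. The squared norms of $g^\circ_{T_r}$ and $\tilde g^\circ_{T_r}$, and their inner product, are linear combinations of conditional expectations of variables distributed as $\|g_T\|^2$ or $C_n(m)$. They are therefore concentrated. By Lemma A.1, $S_r^\circ$ and $S_r^\circ-\tilde S_r^\circ$ are asymptotically normal. The second has twice the variance of the first.

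For $\phi_r=\mathbb E[e^{\mathrm iS_r^\circ}\mid Z_1,\dots,Z_n]$ it follows that

$$\mathbb E\phi_r=e^{-\mathrm{Var}(S_r^\circ)/2}+o(1),\qquad\mathbb E|\phi_r|^2=e^{-\mathrm{Var}(S_r^\circ)}+o(1).$$

Hence $\phi_r-e^{-\mathrm{Var}(S_r^\circ)/2}\to0$ in $L^2$. Given the data, the $S_r^\circ$ are independent and centred. It therefore suffices to prove (6) for $F=\sum_r\bar S_r$. Adding the weights of equal training sets, we may also assume that the $T_r$ are distinct.

*Step 2: decomposition over cells.* Fix an even number $N$. Divide each non-empty atom into $N$ *cells* whose sizes differ by at most one. The set $\mathcal C$ of cell labels does not depend on $n$. For large $n$, every cell has between $\delta n/(2N)$ and $2n/N$ elements. Let $\zeta_c$ be the data in cell $c$, and let $\mathcal T_r$ be the set of cells contained in $T_r$. For $L\subset\mathcal T_r$ put

$$g_{r,L}=\sum_{L'\subset L}(-1)^{|L\setminus L'|}\,\mathbb E\big[\bar g_{T_r}\mid(\zeta_c)_{c\in L'}\big].\tag{7}$$

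This is the sum of those $h_A$ in (5) for which $A$ meets exactly the cells in $L$. If $J=L\cup\{c\}$ with $L\subset\mathcal T_r$ and $c\notin\mathcal T_r$, set

$$S_{r,J}=n^{-1/2}\sum_{i\in c}w_{r,i}\,g_{r,L}(Z_i).$$

For all other $J\subset\mathcal C$, set $S_{r,J}=0$. Then $F=\sum_JF_J$ with $F_J=\sum_rS_{r,J}$.

The variable $S_{r,J}$ depends only on the cells in $J$ and has mean zero in each of them. In particular, terms with different $J$ are orthogonal. By Lemma A.1, $S_{r,J}^2$ is uniformly integrable. Passing to a further subsequence, assume that $\mathbb ES_{r,J}^2\to s_{r,J}^2$ with $s_{r,J}\geqslant0$, for all $r$ and $J$.

*Step 3: a single component decouples from $J$-products.* We claim that $S_{r,J}\xrightarrow{\mathcal D}N(0,s_{r,J}^2)$ and that, for every sequence of $J$-products $\Phi$,

$$\mathbb E[S_{r,J}\Phi]\to0,\qquad\mathbb E\big[(S_{r,J}^2-\mathbb ES_{r,J}^2)\Phi\big]\to0.\tag{8}$$

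Let $J=L\cup\{c\}$ as above, and consider the copies $S_{r,J}^\omega$, $\omega\in\{0,1\}^J$. By (7), each $\langle g_{r,L}^\omega,g_{r,L}^{\omega'}\rangle$ is a finite signed sum of inner products of two conditional expectations. In each such inner product, fill in the cells that were integrated out with fresh data, independently for the two factors. This represents it as a conditional expectation of an overlap $C_n(s)$. The two training samples share a union of whole cells, so $s=m$ or $s\leqslant m-\delta n/(2N)$. By $\mathrm{Asm}_2$, all these inner products are concentrated.

Apply Lemma A.1 to linear combinations of the $S_{r,J}^\omega$, with $\mathcal G$ generated by both copies of the cells in $L$. It shows that these variables are jointly asymptotically normal. They are also uncorrelated, as one sees by integrating over a cell in which $\omega$ and $\omega'$ differ. Thus they converge jointly to independent $N(0,s_{r,J}^2)$ variables.

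For bounded continuous $\psi$ and $f=\psi(S_{r,J})-\mathbb E\psi(S_{r,J})$, we obtain $\mathbb E\prod_\omega f^\omega\to0$. Lemma A.2 gives $\mathbb E[f\Phi]\to0$. Uniform integrability extends this to $\psi(x)=x$ and $\psi(x)=x^2$, which is (8).

*Step 4: consequences of symmetry.* We show that, for all $J$ and $r\ne r'$,

$$s_{r,J}^2\leqslant\frac CN,\qquad\sum_Js_{r,J}^2\leqslant C,\tag{9}$$

$$\sum_{J':\,J'\cap J\ne\emptyset,\ |J'|\leqslant|J|}s_{r,J'}^2\leqslant\frac{C|J|^2}N,\tag{10}$$

$$\sum_J|J|\,s_{r,J}\,s_{r',J}\leqslant C.\tag{11}$$

Let $\mathcal A_k$ be a uniformly random $k$-subset of $T_r$, and let $L_k$ be the set of cells that it meets. By (5),

$$\mathbb ES^2_{r,L\cup\{c\}}\leqslant\frac CN\,\mathbb E\|g_{r,L}\|^2=\frac CN\sum_k\pi_k\,\mathbb P(L_k=L).\tag{12}$$

There are at most $2^dN$ cells, so (9) follows.

For (10), put $u=|J|$ and write $J'=L\cup\{c\}$. The terms with $c\in J$ contribute at most $Cu/N$. For the others, it suffices by (12) to show that, for all $k$,

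$$\mathbb P(L_k\cap J\ne\emptyset,\ |L_k|<u)\leqslant Cu^2/N .$$

If $k<u$, this is a union bound over the points of $\mathcal A_k$ and the cells in $J$. If $k\geqslant u$, list $\mathcal A_k$ in random order. On the event $|L_k|<u$, two of the first $u$ points lie in the same cell. Each pair does so with probability at most $C/N$.

For (11), choose an atom contained in $T_r\setminus T_{r'}$. One exists because the two sets are distinct and have the same size. Divide its cells into two groups of $N/2$ cells, each group containing at least $\delta n/4$ points. If $s_{r',J}\ne0$, then $J$ has exactly one cell outside $\mathcal T_{r'}$, so it avoids one of the groups. The set $\mathcal A_k$ avoids a given group with probability at most $(1-\delta/4)^k$. Since $|L_k|\leqslant k$, (12) gives

$$\sum_{J:\,s_{r',J}\ne0}|J|^2s_{r,J}^2\leqslant C\sup_{k\geqslant0}\,(k+1)^2(1-\delta/4)^k\leqslant C .$$

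Now (11) follows from the Cauchy–Schwarz inequality and (9).

*Step 5: replacing the components one by one.* We use Lindeberg's method. List the non-empty subsets of $\mathcal C$ in order of non-decreasing cardinality. Put $v_J=\mathbb EF_J^2$ and $\Phi_J=\exp(\mathrm i\sum_{J'\text{ before }J}F_{J'})$. Every $J'$ before $J$ omits a cell of $J$, so $\Phi_J$ is a $J$-product. Telescoping and Taylor expansion give

$$\begin{aligned}\big|\mathbb E\,e^{\mathrm iF}-e^{-\mathrm{Var}(F)/2}\big|&\leqslant\sum_J\big|\mathbb E\big[(e^{\mathrm iF_J}-e^{-v_J/2})\Phi_J\big]\big|\\&\leqslant\sum_J\Big(|\mathbb E[F_J\Phi_J]|+|\mathbb E[(F_J^2-v_J)\Phi_J]|+\mathbb E\min(|F_J|^3,F_J^2)+v_J^2\Big).\end{aligned}\tag{13}$$

The number of summands does not depend on $n$. The first term tends to zero by (8). For the third, use

$$\min(|F_J|^3,F_J^2)\leqslant d^3\sum_r\min(|S_{r,J}|^3,S_{r,J}^2).$$

By the normal limits in Step 3 and uniform integrability, its upper limit is at most $C\sum_rs_{r,J}^3$. By (9), the last two terms in (13) therefore contribute at most $C/\sqrt N$ in total as $n\to\infty$.

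In the second term, expand $F_J^2$. The squares are covered by (8). It remains to treat the mixed terms $Q=S_{r,J}S_{r',J}$ with $r\ne r'$. Write $\Phi_J=\Phi'e^{\mathrm i\Delta}$, where $\Delta$ is the sum of those earlier $F_{J'}$ for which $J'\cap J\ne\emptyset$. Then $\Phi'$ is independent of $Q$. Consequently,

$$|\mathbb E[(Q-\mathbb EQ)\Phi_J]|=|\mathbb E[(Q-\mathbb EQ)\Phi'(e^{\mathrm i\Delta}-1)]|\leqslant\mathbb E\big[|Q|\min(2,|\Delta|)\big]+\mathbb E|Q|\;\mathbb E|\Delta| .$$

Orthogonality and (10) give $\limsup\mathbb E\Delta^2\leqslant C|J|^2/N$. Let $Q_M$ be the product of the two factors of $Q$ after clipping each to $[-M,M]$. Uniform integrability gives $\sup_n\mathbb E|Q-Q_M|\to0$ as $M\to\infty$. The Cauchy–Schwarz inequality and the two marginal normal limits give $\limsup\mathbb EQ_M^2\leqslant3s_{r,J}^2s_{r',J}^2$. Letting first $n$ and then $M$ tend to infinity, we obtain

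$$\limsup|\mathbb E[(Q-\mathbb EQ)\Phi_J]|\leqslant\frac{C}{\sqrt N}\,|J|\,s_{r,J}\,s_{r',J}.$$

By (11), these bounds sum to at most $C/\sqrt N$. Hence the limit of the left-hand side of (13) is at most $C/\sqrt N$. That side does not depend on $N$, and $N$ is arbitrary. This proves (6). □

The implication (b) ⇒ (c) is trivial.

*Proof of (c) ⇒ (a).* Put $t_*=\max(0,2-1/\kappa)<1$. Let $s=m$, or $s=\lfloor tm\rfloor$ with $t\in(t_*,1)$. Choose $T_1,T_2\subset[n]$ with $s$ common points, and let both weight vectors be the indicator of $O=[n]\setminus(T_1\cup T_2)$. This design is regular, and $|O|/n$ has a positive limit.

Given the training data and the seeds, the variances of $S_1$, $S_2$ and $S_1+S_2$ are $|O|/n$ times $\|g_{T_1}\|^2$, $\|g_{T_2}\|^2$ and $\|g_{T_1}+g_{T_2}\|^2$. By Lemma A.1 they are concentrated. Hence $\|g_T\|^2\to1$ in $L^1$, and $C_n(s)$ is concentrated for these values of $s$.

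We reach the remaining values by analytic continuation. Put $u_T=g_T/\max(1,\|g_T\|)$ and $\tilde C_n(s)=\langle u_T,u_{T'}\rangle$. Since $\mathbb E\|u_T-g_T\|^2\to0$, we have $\sup_s\mathbb E|\tilde C_n(s)-C_n(s)|\to0$. For $a=1,2$, the seed average of $u_T^{\otimes a}$ is a symmetric function of the training sample with norm at most one. Its Hoeffding decomposition gives

$$\mathbb E\,\tilde C_n(s)^a=\sum_k\pi_k^{(a)}\binom sk\Big/\binom mk,\qquad\pi_k^{(a)}\geqslant0,\quad\sum_k\pi_k^{(a)}\leqslant1 .$$

Every subsequence has a further subsequence along which all $\pi_k^{(a)}$ converge. The ratio of binomial coefficients is at most $(s/m)^k$. Along this subsequence we therefore have $\mathrm{Var}\,\tilde C_n(s_n)\to\chi(t)$ whenever $s_n/m\to t<1$, for one function $\chi$ that is analytic on $(-1,1)$. We have shown that $\chi$ vanishes on $(t_*,1)$, so it vanishes identically. This proves $\mathrm{Asm}_2$. □

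### A.2. Proofs of Proposition 2.4 and Corollary 2.5

*Proof of Proposition 2.4.* Consider $\mathbb E[g_T(Z_i)g_{T'}(Z_j)]$ with $i\notin T$ and $j\notin T'$. For $i=j$ it equals $\mathbb EC_n(s)$. If $i\ne j$ and $i\notin T'$, the second factor does not involve $Z_i$, and integration over $Z_i$ gives zero. The same holds if $i\ne j$ and $j\notin T$. The remaining case is the mutual term. This proves (1).

In the mutual term we may average over the two seeds and insert (5). The expectation $\mathbb E[h_A(Z_i)h_{A'}(Z_j)]$ vanishes unless $A\cup\{i\}=A'\cup\{j\}$. This means that $A=B\cup\{j\}$ and $A'=B\cup\{i\}$ for some $B\subset T\cap T'$. Denoting its value for $|B|=k-1$ by $c_k$, we get

$$\beta_n(s)=m\sum_{k=1}^m\binom s{k-1}c_k,\qquad|c_k|\leqslant\pi_k\Big/\binom mk.\tag{14}$$

Expansions of this kind also appear in [22]. Vandermonde's identity implies $\binom s{k-a}\binom{m-s}a\leqslant\binom mk$. With $a=1$ this gives the first bound in (2). With $a=2$ it gives, for $s\leqslant m-2$,

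$$|\beta_n(s+1)-\beta_n(s)|\leqslant m\sum_k\binom s{k-2}|c_k|\leqslant\frac{m}{\binom{m-s}2}=\frac{2m}{m-s-1}-\frac{2m}{m-s}.$$

Summation over $s$ proves the second bound. □

*Proof of Corollary 2.5.* By (2), $\tau_n^2\leqslant K$. Part (a) follows from Theorem 2.2 along subsequences on which $\tau_n$ converges.

For (b), let $|B|=k+1$. Expanding $\mathbb E\big(\sum_{i\in B}h_{B\setminus\{i\}}(Z_i)\big)^2\geqslant0$ gives $kc_k\geqslant-\pi_k/\binom mk$. By (14),

$$\tau_n^2\geqslant1-\sum_{k\geqslant1}\pi_k\binom{s_0}{k-1}\Big/\binom{m-1}{k-1}\geqslant\Big(1-\frac{s_0}{m-1}\Big)(1-\pi_1).$$

The first factor on the right tends to $1/(K-1)$. It remains to exclude that $\pi_1\to1$ along a subsequence.

Suppose this happens, and put $H=\sum_{i\in T}h_{\{i\}}$. Then $\mathbb E\|\bar g_T-H\|^2\to0$ and $\mathbb E\|H\|^2\to1$. For each $z$ we have $\mathbb EH(z)^2\leqslant\mathrm{Var}\,\bar g_T(z)\leqslant M^2$. The set of $z$ with $\mathbb EH(z)^2\geqslant1/2$ therefore has $P$-measure bounded away from zero. It contains points $z_n$ with $\mathbb E(\bar g_T(z_n)-H(z_n))^2\to0$.

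Along a further subsequence, $\bar g_T(z_n)$ converges in distribution to a law on $[-M,M]$ with variance at least $1/2$. The variables $H(z_n)$ have the same limit. They are sums of $m$ iid terms with $m\to\infty$, so the limit is infinitely divisible. But an infinitely divisible law with bounded support is a point mass (see [13] for both facts). This is a contradiction. □

### A.3. Proof of Theorem 2.6

By $\mathrm{Asm}_1$, truncation and conditional independence,

$$\frac1v\sum_{i\in V_r}g_{T_r}(Z_i)^2-\|g_{T_r}\|^2\to0\quad\text{in }L^1 .$$

The mean of $g_{T_r}(Z_i)$ over the fold has variance $1/v$. With $\mathrm{Asm}_2$, this gives $\widehat\sigma_n^2/\sigma_n^2\xrightarrow{P}1$.

Fix $j$ and let $q=q_j$. For a given partition, $\sqrt n\,U/\sigma_n$ is an entry of a CV-tuple. Its weights are $n/|A|$ on $A$ and $-n/q$ on $I$. They are bounded and sum to zero, so $R(T)$ cancels. The same applies to $U'$. Formula (1) and the bound (2) give (3). Lemma A.1 shows that $W/\sigma_n^2$ is uniformly integrable. Its conditional distribution is the same for every partition.

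Now take two independent partitions, with statistics $W_1$ and $W_2$. By Chebyshev's inequality, with probability tending to one all 25 intersections of their parts have sizes within $n^{2/3}$ of their expectations. Fix any sequence of pairs of partitions with this property. All five parts have size of order $n$, so the four fits form a regular design.

Consider one fit from each partition. Their training sets share $s=m^2/n+O(n^{2/3})$ points, so $\beta_n(s)$ is bounded by (2). Since the weights sum to zero, all three sums in (1) are $O(n^{2/3})$. Thus the covariances between the two pairs of entries tend to zero. By Theorem 2.2, the two pairs are independent in every subsequential limit.

The sequence of partitions was arbitrary, so this conclusion is uniform over the pairs considered. Averaging over the partitions gives, for bounded continuous $\psi$,

$$\mathrm{Cov}\big(\psi(W_1/\sigma_n^2),\psi(W_2/\sigma_n^2)\big)\to0 .$$

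As $B_n\to\infty$, the average of $\psi(W/\sigma_n^2)$ over the $B_n$ partitions has variance tending to zero. Taking for $\psi$ the clipping function at a large level and using uniform integrability, we conclude that

$$\widehat\beta_j-\beta_n(s_0+2q_j)\xrightarrow{P}0 .$$

By (3), $|\beta_n(s_0+2q_j)-\beta_n(s_0)|\leqslant4(K-1)2^{-j}$. Hence, for every fixed $j$, the point $\beta_n(s_0)$ lies in $\mathcal I_1\cap\dots\cap\mathcal I_j$ with probability tending to one. On this event $\widehat\beta\in\mathcal I_j$ as well, so $|\widehat\beta-\beta_n(s_0)|\leqslant8K2^{-j}$. Since $j$ is arbitrary, $\widehat\tau_n^2-\tau_n^2\xrightarrow{P}0$. The coverage statement follows from Corollary 2.5 and Slutsky's lemma. □

### A.4. Proofs of Theorem 2.1 and Remark 2.3

*Proof of Theorem 2.1.* The vectors $\xi_i=Y_iX_i$ are iid $N(0,I_p)$. With $b_T=\sum_{i\in T}\xi_i$, we have $g_T(x,y)=-\operatorname{sign}(y\,x^\top b_T)$ almost everywhere. For $|T\cap T'|=m-1$ and fixed $x\ne0$, the variables $x^\top b_T$ and $x^\top b_{T'}$ are jointly normal with correlation $1-1/m$. Their signs differ with probability $\arccos(1-1/m)/\pi$, which proves (a).

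The same formula gives

$$C_n(s)=\frac2\pi\arcsin\frac{b_T^\top b_{T'}}{|b_T|\,|b_{T'}|}.$$

The variable $b_T^\top b_{T'}/(mp)$ has mean $s/m$ and variance at most $2/p$. Hence $\mathrm{Asm}_2$ holds. By Corollary 2.5, it remains to show that $\beta_n(s_0)\to2/\pi$.

Let $\xi_1,\xi_2$ be the two vectors in the mutual term. Let $c$ be the cosine of the angle between them, $a_i=|\xi_i|/\sqrt{m-1}$, and $t=s_0/(m-1)$, which is eventually bounded away from one. The variable $c$ is symmetric and independent of $(a_1,a_2)$, with $\mathbb Ec^2=1/p$ and $\mathbb Ec^4\leqslant3/p^2$. Conditioning on $\xi_1,\xi_2$ gives

$$\beta_n(s_0)=m\,\mathbb E\,\Psi(a_1c,a_2c,tc),\qquad\Psi(x,y,r)=\mathbb E[\operatorname{sign}(G_1+x)\operatorname{sign}(G_2+y)],$$

where $G_1,G_2$ are standard normal with correlation $r$ and joint density $\phi_r$. Since $\partial_r\Psi=4\phi_r$,

$$\Psi(x,y,r)=\psi_0(x)\psi_0(y)+4\int_0^r\phi_u(x,y)\,\mathrm du,\qquad\psi_0(x)=\mathbb E\operatorname{sign}(G_1+x).$$

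We have $\psi_0(x)=\sqrt{2/\pi}\,x+O(|x|^3)$, and $|\xi_i|c$ is standard normal. The first term therefore contributes $\frac2\pi(\mathbb E|\xi_1|)^2/p+o(1)$, which tends to $2/\pi$.

In the second term, the symmetry of $c$ allows us to replace $\phi_u$ by $(\phi_u-\phi_{-u})/2$. This is $O(|uxy|)$ uniformly for $|u|\leqslant t$. Its contribution is thus $O(m\,\mathbb E[a_1a_2c^4])=O(1/p)$. □

*Proof of Remark 2.3.* (a) Here $|g_T|=1$ and $C_n(m)=1$. If $\limsup s/m<1$, then with probability tending to one every value of $X$ occurs in the symmetric difference of $T$ and $T'$. Given such covariates, $|C_n(s)|$ is the modulus of an average of $\lfloor\sqrt n\rfloor$ independent fair signs. Hence $C_n(s)\xrightarrow{P}0$. Replacing one training point changes the prediction at $X$ with probability tending to $1/2$, so $\gamma_n\to2$.

(b) Given the third coordinates, the $K$ entries of the tuple are independent sums of bounded independent terms, each sum with variance $1/K$. This gives normality. However, $C_n(0)=\cos(G_T-G_{T'})$ has a non-degenerate limit. □

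## Appendix B: Proofs of Section 3

*Proof of Proposition 3.1.* By uniform integrability, it suffices to show that $\|g_T\|^2$ and $C_n(s)$ differ from non-random numbers by $o_P(1)$. In case (a), $\|f_n\|$ is bounded and these numbers are $\|f_n\|^2$. In the other two cases $\|g_T\|^2=C_n(m)$, so we only need to consider $C_n(s)$.

(b) We use Marton's inequality [21]. For a product probability measure on $N$ coordinates, two measurable sets of measure at least $\eta$ have Hamming distance at most $\sqrt{2N\log(1/\eta)}$.

The overlap is a function of at most $2m$ independent observations. Let $y_n$ be its median, and suppose that $\mathbb P(C_n(s)\geqslant y_n+\eta)\geqslant2\eta$ infinitely often, for some $\eta\in(0,1/4)$. Let $G$ be the event that both training samples lie in $\mathcal E_n$ and both fitted functions have norm at most $M$. For a large fixed $M$ and all large $n$, we have $\mathbb P(G)\geqslant1-\eta$.

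The sets $G\cap\{C_n(s)\leqslant y_n\}$ and $G\cap\{C_n(s)\geqslant y_n+\eta\}$ then contain two configurations that differ in at most $2\sqrt{m\log(1/\eta)}$ coordinates. By assumption, their overlaps differ by at most $2M\cdot o(1)$. This is a contradiction. The lower tail is treated in the same way.

(c) Let $|g_T|\leqslant M$. Replacing one observation changes the overlap by at most $M$ times the sum of the $L^1(P)$-changes of the two fitted functions. The Efron–Stein inequality gives

$$\mathrm{Var}\,C_n(s)\leqslant2M^2m\,\mathbb E\|g_T-g_{T'}\|_{L^1(P)}^2\to0,\qquad|T\cap T'|=m-1 .\qquad\square$$

*Proof of Theorem 3.2.* In both cases $\mathrm{Asm}_1$ follows from $\liminf\sigma_n>0$ and the uniform integrability of $\ell_T(Z)^2$. We verify Proposition 3.1 (b), using the perturbation arguments of [7, 17] for a group of observations.

Let $H_n$ be the sum of the step sizes in case (ii), and put $H_n=1$ in case (i). Choose $b_n\to\infty$ so slowly that $b_n=n^{o(1)}$ and $b_n^2H_n=o(\log n)$. Let $\mathcal E_n$ be the set of samples with $\|\mathbf X\|_{\mathrm{op}}\leqslant b_n\sqrt m$. By (4), its probability tends to one.

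Suppose that $D,D'\in\mathcal E_n$ differ only on an index set $I$ with $|I|\leqslant C\sqrt m$. For every matrix $\Gamma$,

$$\sum_{i\in I}|\Gamma^\top X_i|\leqslant\sqrt{|I|}\,\|\mathbf X\|_{\mathrm{op}}\|\Gamma\|_F .$$

Hence $\mathcal L_D-\mathcal L_{D'}$ is Lipschitz with constant

$$\epsilon_n=2\Lambda b_n\sqrt{C}\,m^{-1/4}=n^{-1/4+o(1)}.$$

Let $\Delta$ be the difference of the two estimators. In case (i), adding the two strong convexity inequalities gives $\lambda\|\Delta\|_F^2\leqslant\epsilon_n\|\Delta\|_F$. In case (ii), $\nabla\mathcal L_D$ is $\Lambda b_n^2$-Lipschitz. A step of size $\eta$ therefore takes a distance $x$ between the iterates to at most $(1+\eta\Lambda b_n^2)x+\eta\epsilon_n$. It follows that $\|\Delta\|_F\leqslant\epsilon_nH_n\exp(\Lambda b_n^2H_n)$. In both cases, by (4),

$$\int|\Delta^\top x|^2\,\mathrm dP\leqslant n^{-1/2+o(1)},$$

uniformly in $D$ and $D'$. Since $\|g_D-g_{D'}\|\leqslant\|\ell_D-\ell_{D'}\|/\sigma_n$, this proves (a).

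For (b), require in addition that the samples in $\mathcal E_n$ satisfy $P(|f(\widehat\Theta^\top x)|\leqslant n^{-1/5})\leqslant\eta_n$. By Markov's inequality, $P^m(\mathcal E_n)\to1$ still holds if $\eta_n\to0$ slowly enough. Another application of Markov's inequality shows that the two classifiers disagree on a set of $P$-measure at most

$$\eta_n+\Lambda^2n^{2/5}\,n^{-1/2+o(1)}\to0 .\qquad\square$$

*Proof of Corollary 3.3.* Condition (4) holds for Gaussian covariates. If $e_n$ is the Bayes error, then $e_n\leqslant R(T)\leqslant1-e_n$, since reversing the classifier gives error $1-R(T)$. Thus $\sigma_n^2=\mathbb E[R(T)(1-R(T))]$ is bounded away from zero, and $g_T$ is uniformly bounded. By Theorems 2.6 and 3.2 (b), only the margin condition remains. Given the training data, $\widehat\Theta^\top X$ is normal with variance of order $|\widehat\Theta|^2$. It therefore suffices to show that $1/|\widehat\Theta|=O_P(1)$.

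Put $\xi_i=Y_iX_i$, $\bar\xi=m^{-1}\sum_{i\in T}\xi_i$ and $\mu=\mathbb E\xi_1$. Then $|\mu|^2\leqslant\|\Sigma_n\|_{\mathrm{op}}$. The gradient of the objective equals $-\bar\xi/2$ at zero and vanishes at $\widehat\Theta$. Its Lipschitz constant is at most $\lambda+\|\mathbf X\|_{\mathrm{op}}^2/(4m)=O_P(1)$. So it suffices to bound $|\bar\xi|$ from below. We have

$$|\bar\xi|^2=\frac1{m^2}\sum_i|X_i|^2+\frac1{m^2}\sum_{i\ne j}\xi_i^\top\xi_j .$$

The first term is $\operatorname{tr}\Sigma_n/m+o_P(1)$, and $\operatorname{tr}\Sigma_n/m$ is bounded away from zero. The second has non-negative mean and variance

$$O\big(\mu^\top\Sigma_n\mu/m+\operatorname{tr}\Sigma_n^2/m^2\big)=O(1/m).\qquad\square$$

*Proof of Theorem 3.4.* The function $g_T$ is uniformly bounded, so $\mathrm{Asm}_1$ holds. Let $\mu_i$ be the measure of the set of covariates that have observation $i$ among their $k$ nearest neighbours. Replacing observation 1 changes the prediction at $x$ only if this observation is one of the $k$ nearest neighbours of $x$ before or after the replacement. Hence

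$$m\,\mathbb E\|g_T-g_{T'}\|_{L^1(P)}^2\leqslant Cm\,\mathbb E\mu_1^2=C\,\mathbb E\sum_{i\in T}\mu_i^2 .$$

The last expectation is the expected number of common neighbours of two independent new covariates $X$ and $X'$. Let $r_m(x)$ be the distance from $x$ to its $k$-th neighbour. By the triangle inequality, this expected number is at most

$$k\,\mathbb P\big(\mathrm{dist}(X,X')\leqslant r_m(X)+r_m(X')\big).$$

Almost surely, $X$ lies in the support of its distribution, so $r_m(X)\to0$ as in [8]. Since the distribution has no atoms, $\mathrm{dist}(X,X')>0$ almost surely. The probability therefore tends to zero. Proposition 3.1 (c) and Theorem 2.6 complete the proof. □
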